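\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\epsilon}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A short proof of the Fantappi\`e duality for Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee proved that the Fantappi\`e transform maps $A^p(\Om)$ isomorphically onto $A^p(\Om^*)$, $1<p<\infty$, when $\Om$ is a bounded $\mathcal C^2$-smooth strongly $\C$-convex domain whose dual complement $\Om^*$ is strongly convex. We give a short proof based on Schur's test, the Cauchy--Fantappi\`e formula and H\"ormander's $L^2$ estimate. The $L^p$-boundedness of the Bergman projection, which the original proof quotes, is derived here from the mean value property. The argument also covers all strongly convex $\Om$, with no convexity assumption on $\Om^*$, and determines the range of the Laplace transform for these domains.
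\end{abstract}
\maketitle

\section{Introduction}

Write $\pr{\zeta}{z}=\sum\zeta_jz_j$. The \emph{dual complement} of a bounded domain $\Om\subset\C^n$ containing the origin is the open set
\[
\Om^*=\{z\in\C^n:\pr{\zeta}{z}\neq1\text{ for all }\zeta\in\overline\Om\}.
\]
For convex $\Om$, the Martineau--Aizenberg theorem identifies the analytic functionals on $\overline\Om$ with the holomorphic functions on $\Om^*$; see \cite{APS}. Versions for Hardy spaces are due to Lindholm \cite{Li02} and Barrett \cite{Ba16}. For the Bergman space $A^p(\Om)$ of holomorphic functions in $L^p(\Om)$, the relevant map is the \emph{Fantappi\`e transform}
\[
\F f(z)=\frac{n!}{\pi^n}\int_\Om\frac{\overline{f(\zeta)}}{(1-\pr{\zeta}{z})^{n+1}}\,dV(\zeta),\qquad z\in\Om^*.
\]
It was studied in the plane by Napalkov Jr.\ and Yulmukhametov \cite{NY95}, and in higher dimensions by Chatterjee \cite{Ch25}. Our purpose is to give a simple proof of the following result.

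\begin{theorem}\label{th:main}
Let $\Om\subset\C^n$ be a bounded $\mathcal C^2$-smooth strongly $\C$-convex domain with $0\in\Om$. Suppose that $\Om^*$ or $\Om$ is strongly convex. Then $\F:A^p(\Om)\to A^p(\Om^*)$ is a conjugate-linear isomorphism of Banach spaces for every $p\in(1,\infty)$.
\end{theorem}

The case of strongly convex $\Om^*$ is the main theorem of \cite{Ch25}. The other case has the same proof, and shows that convexity of $\Om^*$ is not necessary, a point left open there.

As in \cite{Ch25}, the theorem has a consequence for the Laplace transform $\mathcal Lf(z)=\int_\Om\overline{f(\zeta)}e^{\pr{\zeta}{z}}dV(\zeta)$. Put $H(z)=\sup_{\zeta\in\Om}\rea\pr{\zeta}{z}$ and $\omega=e^{-2H}|z|^{n+1/2}(dd^cH)^n$. Let $A^2(\C^n,\omega)$ be the space of entire functions in $L^2(\omega)$.

\begin{theorem}\label{th:PW}
If $\Om\subset\C^n$ is a bounded $\mathcal C^2$-smooth strongly convex domain with $0\in\Om$, then $\mathcal L:A^2(\Om)\to A^2(\C^n,\omega)$ is a conjugate-linear isomorphism.
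\end{theorem}

This is \cite[Theorem 1.2]{Ch25} without its hypothesis on $\Om^*$. The planar case is due to Isaev and Yulmukhametov \cite{IY04}.

The proof of Theorem~\ref{th:main} in \cite{Ch25} builds a strongly convex defining function for $\Om^*$ and compares two singular kernels. It obtains a reproducing formula by Stokes' theorem and approximation. It also quotes the Martineau--Aizenberg theorem, the Lanzani--Stein theorem on the Bergman projection \cite{LS12}, and the duality theory of \cite{CEM19}. We keep its radial change of variables, which extends a boundary map used in \cite{Li02}, and its division into three parts. The parts are now handled as follows.
\begin{enumerate}
\item \emph{Boundedness.} The required kernel estimate is read off from the inequality that expresses strong $\C$-convexity. No special defining function is needed.
\item \emph{Surjectivity.} Differentiating the Cauchy--Fantappi\`e formula along dilations gives a preimage in $L^p(\Om)$ for each function in $A^p(\Om^*)$.
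\item \emph{Injectivity.} The same formula, with the two domains exchanged, shows that $\F$ and the Bergman projection $P$ have the same null space in $L^p(\Om)$.
\end{enumerate}

The remaining ingredient is the boundedness of $P$ on $L^p$, which is trivial for $p=2$ and is the theorem of \cite{LS12} in general. To keep the proof self-contained, we prove it in Lemma~\ref{le:P}, by the mean value property on a holomorphic image of a ball inside $\Om$. Comparison with an osculating ball goes back to H\"ormander \cite[\S3.5]{Ho65} and Fefferman \cite{Fe74}. Splitting the error into a small operator and a bounded kernel is an idea of \cite{LS12}.

\section{Preliminaries}

\subsection{Notation and classical facts}
Throughout, $\Om$ is as in Theorem~\ref{th:main}, $D=\Om^*$, and $p^{-1}+q^{-1}=1$. We fix a defining function $\rho\in\mathcal C^2(\C^n)$ with $\Om=\{\rho<0\}$, and put $\delta=-\rho$. The symbols $\lesssim$ and $\approx$ denote inequality and equality up to positive constant factors.

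The set $D$ is bounded and contains $0$. Its boundary $bD$ is $\mathcal C^2$-smooth. This is part of the hypothesis if $D$ is strongly convex, and follows from \cite[Lemma 9]{Li02} if $\Om$ is.

We use two standard consequences of strong $\C$-convexity (see \cite[\S2.5]{APS}, \cite[\S5.2]{Ba16}). The domain $\Om$ is strongly pseudoconvex, and each complex tangent hyperplane meets $\overline\Om$ only at the point of tangency, with minimal contact:
\begin{equation}\label{eq:scc}
|\pr{\partial\rho(\xi)}{\xi-\zeta}|\gtrsim|\xi-\zeta|^2,\qquad \xi\in b\Om,\ \zeta\in\overline\Om.
\end{equation}
Besides Schur's test, the proof of Theorem~\ref{th:main} uses two classical theorems.
\begin{itemize}
\item[(A)] \emph{The Cauchy--Fantappi\`e formula} \cite[\S5]{LS13}. Let $U$ be a bounded $\mathcal C^2$-smooth domain, $z\in U$, and $\eta:bU\to\C^n$ a $\mathcal C^1$ map with $\pr{\eta(w)}{w-z}\ne0$. Put $\alpha=\sum\eta_j\,dw_j$. If $G$ is holomorphic near $\overline U$, then
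\[
G(z)=\frac1{(2\pi i)^n}\int_{bU}G(w)\,\frac{\alpha\wedge(d\alpha)^{n-1}}{\pr{\eta(w)}{w-z}^n}.
\]
\item[(B)] \emph{H\"ormander's estimate} \cite[Theorem 2.2.3]{Ho65}. Let $U$ be bounded and pseudoconvex. If $\phi$ and $\overline\partial\phi$ are in $L^2(U)$, there is $v\in L^2(U)$ with $\phi-v$ holomorphic and $\|v\|_2\le C_U\|\overline\partial\phi\|_2$.
\end{itemize}

\subsection{Polar coordinates on the two domains}
Define
\[
S(\xi)=\frac{\partial\rho(\xi)}{\pr{\partial\rho(\xi)}{\xi}},\qquad\xi\in b\Om.
\]
The denominator is nonzero by \eqref{eq:scc} with $\zeta=0$. The complex tangent hyperplane at $\xi$ is $\{\pr{\cdot}{S(\xi)}=1\}$.

\begin{lemma}\label{le:geom}
\begin{itemize}
\item[(a)] $S$ is a $\mathcal C^1$-diffeomorphism of $b\Om$ onto $bD$. If $\zeta\in\overline\Om$, $z\in\overline D$ and $\pr{\zeta}{z}=1$, then $\zeta\in b\Om$ and $z=S(\zeta)$.
\item[(b)] $|1-t\pr{\zeta}{z}|\gtrsim1-t$ for $\zeta\in\overline\Om$, $z\in\overline D$ and $0\le t<1$.
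\item[(c)] $t\overline\Om\subset\Om$ and $t\overline D\subset D$ for $0\le t<1$. In the coordinates $t\xi$ on $\Om$ and $tS(\xi)$ on $D$, both volume measures are comparable to $t^{2n-1}dt\,d\sigma(\xi)$, where $\sigma$ is surface measure on $b\Om$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\zeta\in\overline\Om$, $z\in\overline D$ and $\pr{\zeta}{z}=1$. Then $z\notin D$. Also $\zeta\notin\Om$, since otherwise $\zeta/\pr{\zeta}{z'}$ would lie in $\Om$ for $z'\in D$ near $z$. So the hyperplane $\{\pr{\cdot}{z}=1\}$ passes through $\zeta\in b\Om$ and misses $\Om$. It is therefore tangent at $\zeta$, which gives $z=S(\zeta)$. In the same way $\zeta=S_D(z)$, where $S_D$ is the $\mathcal C^1$ map formed from a defining function of $D$.

Every $z\in bD$ belongs to such a pair, by the definition of $D$. It remains to show that $S(\xi)\in\overline D$ for every $\xi\in b\Om$. Let $\Pi$ be the complex tangent hyperplane and $\nu$ the outer normal at $\xi$. For small $\eps>0$, a point $\zeta\in\overline\Om\cap(\Pi+\eps\nu)$ would be close to $\xi$ by \eqref{eq:scc}. Then $\zeta-\eps\nu\in\Om\cap\Pi$, which is impossible. Hence $\Pi+\eps\nu$ misses $\overline\Om$, that is, $S(\xi)/(1+\eps\pr{\nu}{S(\xi)})\in D$. Let $\eps\to0$.

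(b) Suppose that $D$ is convex and contains the ball $B(0,r)$. Then it contains $B(tz,(1-t)r)$, so $\pr{\zeta}{\cdot}$ omits the value $1$ on this ball. Thus $|1-t\pr{\zeta}{z}|\ge(1-t)r|\zeta|$. This suffices unless $|\zeta|$ is small, in which case the left side is at least $1/2$. If $\Om$ is convex, exchange the two domains, using (a).

(c) For $\xi\in b\Om$ and $\zeta\in\overline\Om$, part (b) gives $1-t\lesssim|\pr{\xi-t\zeta}{S(\xi)}|\lesssim|\xi-t\zeta|$. So $\operatorname{dist}(t\zeta,b\Om)\gtrsim1-t$. It follows that $t\overline\Om\subset\Om$, and that each ray from $0$ crosses $b\Om$ once, transversally. The same holds for $D$. Now use polar coordinates and (a).
\end{proof}

Consequently $\tau(t\xi)=tS(\xi)$ defines a bijection $\tau:\Om\to D$, and
\begin{equation}\label{eq:tau}
\|g\circ\tau\|_{L^p(\Om)}\approx\|g\|_{L^p(D)}.
\end{equation}

\section{Some integral operators}

For $z,\zeta\in\overline\Om$ put
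\[
\Delta(z,\zeta)=\delta(z)+\delta(\zeta)+|\zeta-z|^2+|\pr{\partial\rho(z)}{\zeta-z}|.
\]
Since $\partial\rho$ is Lipschitz, $\Delta$ is Lipschitz and $\Delta(z,\zeta)\approx\Delta(\zeta,z)$. All our estimates go through the positive operators
\[
K_su(z)=\int_\Om\frac{\Delta(z,\zeta)^{2s-n-1}}{\delta(z)^s\delta(\zeta)^s}\,u(\zeta)\,dV(\zeta).
\]
The first lemma is an estimate of Forelli--Rudin type \cite{FR74}; compare \cite[Lemma 4.1]{LS12}.

\begin{lemma}\label{le:schur}
$K_s$ is bounded on $L^p(\Om)$ if $0\le s<\min(1/p,1/q)$.
\end{lemma}

\begin{proof}
For $0\le\beta<1$ and $R>0$ we have
\begin{equation}\label{eq:box}
\int_{\{\Delta(z,\cdot)<R\}}\delta^{-\beta}\,dV\lesssim R^{n+1-\beta}.
\end{equation}
As $\delta^{-\beta}$ is integrable, only small $R$ matter, and then the set is empty unless $z$ is near $b\Om$. Use as coordinates $\delta(\zeta)$, $\operatorname{Im}\pr{\partial\rho(z)}{\zeta-z}$, and the orthogonal projection of $\zeta-z$ onto the kernel of $\pr{\partial\rho(z)}{\cdot}$. They form a $\mathcal C^1$ chart on a ball of fixed radius about $z$, with uniform Jacobian bounds. On the set in question they are bounded by $R$, $R$ and $\sqrt R$, and the last has $2n-2$ real components. This gives \eqref{eq:box}.

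Let $\gamma\in\{1/p,1/q\}$, so that $s<\gamma<1-s$. Since $\Delta(z,\cdot)\ge\delta(z)$, a dyadic decomposition and \eqref{eq:box} give
\[
K_s(\delta^{-\gamma})(z)\lesssim\delta(z)^{-s}\sum_{j\ge0}\bigl(2^j\delta(z)\bigr)^{s-\gamma}\lesssim\delta(z)^{-\gamma}.
\]
The kernel is symmetric up to constants, so Schur's test applies with the function $\delta^{-1/(pq)}$.
\end{proof}

\begin{lemma}\label{le:kernel}
$|1-\pr{\zeta}{\tau(z)}|\gtrsim\Delta(z,\zeta)$ for $z,\zeta\in\Om$.
\end{lemma}

\begin{proof}
Write $z=t\xi$ with $\xi\in b\Om$, and put $k=|1-\pr{\zeta}{\tau(z)}|=|\pr{\xi-t\zeta}{S(\xi)}|$. Then $|\pr{\partial\rho(\xi)}{\xi-t\zeta}|\lesssim k$. Hence $|\xi-t\zeta|^2\lesssim k$ by \eqref{eq:scc}, and then $\delta(t\zeta)\lesssim k$ by Taylor's formula at $\xi$. Thus $\Delta(\xi,t\zeta)\lesssim k$. The pair $(t\xi,\zeta)$ is within $O(1-t)$ of $(\xi,t\zeta)$, and $1-t\lesssim k$ by Lemma~\ref{le:geom}(b). As $\Delta$ is Lipschitz, the lemma follows.
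\end{proof}

We turn to the reproducing formula.

\begin{lemma}\label{le:repr}
There is a bounded measurable function $\kappa$ on $\Om$ such that, for all $g\in A^p(D)$,
\[
g(z)=\int_\Om\frac{g(\tau(\zeta))\,\kappa(\zeta)}{(1-\pr{\zeta}{z})^{n+1}}\,dV(\zeta),\qquad z\in D.
\]
The same holds with $\Om$ and $D$ exchanged and $\tau^{-1}$ in place of $\tau$.
\end{lemma}

\begin{proof}
For $0<t<1$, the function $g(t\,\cdot)$ is holomorphic near $\overline D$. Apply (A) to it at the point $tz$, with $U=D$ and $\eta=S^{-1}$, and substitute $w=S(\xi)$. This gives
\[
g(t^2z)=\int_{b\Om}\frac{g(tS(\xi))}{(1-\pr{t\xi}{z})^n}\,\mu(\xi)\,d\sigma(\xi),
\]
where $\mu$ is a continuous function independent of $g$, $t$ and $z$. Applying $2t^{2n-1}(n+\sum z_j\,\partial/\partial z_j)$ to both sides, we obtain
\[
\frac{d}{dt}\bigl(t^{2n}g(t^2z)\bigr)=2n\,t^{2n-1}\int_{b\Om}\frac{g(tS(\xi))}{(1-\pr{t\xi}{z})^{n+1}}\,\mu(\xi)\,d\sigma(\xi).
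\]
Integrate over $0<t<1$ and use Lemma~\ref{le:geom}(c). The integral converges absolutely by \eqref{eq:tau}. Only (A) and Lemma~\ref{le:geom} were used, and these are symmetric in the two domains.
\end{proof}

Finally, let $P$ be the orthogonal projection of $L^2(\Om)$ onto $A^2(\Om)$.

\begin{lemma}[Lanzani--Stein \cite{LS12}]\label{le:P}
For $1<p<\infty$, $P$ defines a bounded projection of $L^p(\Om)$ onto $A^p(\Om)$, and $\int_\Om Pu\,\overline v\,dV=\int_\Om u\,\overline{Pv}\,dV$ for $u\in L^p(\Om)$, $v\in L^q(\Om)$.
\end{lemma}

\begin{proof}
It suffices to bound $P$ on $L^p$ for $p\ge2$. Self-adjointness then gives the remaining exponents and the stated identity. Moreover, $P$ fixes each $f\in A^p(\Om)$, because $f(t\,\cdot)\in A^2(\Om)$ tends to $f$ in $L^p$ as $t\uparrow1$.

Let $p\ge2$, $s=1/(2p)$, $u\in L^p(\Om)$ and $f=Pu$. We claim that for $0<\eps<1/2$,
\begin{equation}\label{eq:claim}
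|f|\le CK_0|u|+C\eps^sK_s|f|+C_\eps\|u\|_2\quad\text{on }\Om,
\end{equation}
with $C$ independent of $\eps$. Granting this, use Lemma~\ref{le:schur} to choose $\eps$ so that $M=C\eps^sK_s$ has norm at most $1/2$ on both $L^2$ and $L^p$. Then $|f|\le h+M|f|$ for some $h\ge0$ with $\|h\|_p\lesssim\|u\|_p$. Iterate this inequality. Since $M^j|f|\to0$ in $L^2$, we get $|f|\le\sum_{j\ge0}M^jh$ almost everywhere, and so $\|f\|_p\le2\|h\|_p$.

We now prove \eqref{eq:claim} at a point $z$. We may assume that $a=\delta(z)$ is small in terms of $\eps$, since otherwise $|f(z)|\le C_\eps\|f\|_2\le C_\eps\|u\|_2$. Implicit constants below do not depend on $z$ or $\eps$.

\smallskip\noindent\emph{Step 1: coordinates.}
Choose complex affine coordinates $x=(x',x_n)$ centred at $z$, with $x_n=\pr{\partial\rho(z)}{\zeta-z}$, in which the Levi form of $\rho$ at $z$ is $|x'|^2$ on $\{x_n=0\}$. By strong pseudoconvexity, we can arrange that $|x|\approx|\zeta-z|$. Taylor's formula reads
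\[
\delta(\zeta)=a-2\rea\bigl(x_n+Q(x')\bigr)-|x'|^2+o\bigl(|x'|^2+|x_n|\bigr)\qquad(\zeta\to z),
\]
uniformly in $z$, where $Q$ is a holomorphic quadratic form with bounded coefficients. Put
\[
\Phi=a-x_n-Q(x'),\qquad m=2\rea\Phi-a-|x'|^2.
\]
As $|x_n|\lesssim a+|x'|^2+|\Phi|$, there is $r=r(\eps)\in(0,1)$ such that
\begin{equation}\label{eq:taylor}
|\delta-m|\le\tfrac\eps8\bigl(a+|x'|^2+|\Phi|\bigr)\quad\text{on }B=B(z,r).
\end{equation}
On $\Om\cap B$, inserting the definition of $m$ gives $a+|x'|^2+\delta\le3|\Phi|$. Therefore
\begin{equation}\label{eq:Phi}
\Delta(z,\cdot)\lesssim|\Phi|\quad\text{and}\quad|\delta-m|\le\tfrac\eps2|\Phi|\qquad\text{on }\Om\cap B.
\end{equation}

\noindent\emph{Step 2: the mean value property.}
The Cayley transform $y=(\sqrt a\,x'/\Phi,\ 1-a/\Phi)$ maps $\{\Phi\neq0\}$ biholomorphically onto $\{y_n\ne1\}$ and sends $z$ to $0$. It satisfies
\[
1-|y|^2=\frac{am}{|\Phi|^2},\qquad dV(y)=\frac{a^{n+1}}{|\Phi|^{2n+2}}\,dV(x).
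\]
So $E=\{am>\eps|\Phi|^2\}$ corresponds to the ball $\{|y|^2<1-\eps\}$. On $E$ we have $m>0$, whence $a+|x'|^2<2|\Phi|$ and $\eps|\Phi|^2<am<2a|\Phi|$. Thus $|\Phi|<2a/\eps$, and $E\subset B(z,r/2)$ when $a$ is small. Also $m>\eps|\Phi|^2/a>\eps|\Phi|/2$ on $E$, so \eqref{eq:taylor} gives $\delta>\eps|\Phi|/8>\eps a/16$ there. Hence $\overline E\subset\Om$. The mean value property of $f\Phi^{n+1}$ on the ball in the $y$ variables now says that
\begin{equation}\label{eq:mvp}
\frac{\pi^n}{n!}(1-\eps)^nf(z)=\int_Ef\,\overline\Phi^{\,-n-1}dV(x).
\end{equation}

\noindent\emph{Step 3: the error terms.}
Let $\phi=\chi\Phi^{-n-1}$ on $\Om$, where $\chi$ is a smooth cutoff supported in $B$, equal to $1$ on $B(z,r/2)$, with $0\le\chi\le1$ and $|\nabla\chi|\lesssim1/r$. By \eqref{eq:Phi}, $\phi$ is bounded and $|\overline\partial\phi|\le C_\eps$. By (B), there is $v$ with $\phi-v\in A^2(\Om)$ and $\|v\|_2\le C_\eps$. Since $u-f\perp A^2(\Om)$,
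\[
\int_Ef\overline\phi\,dV=\int_\Om u\overline\phi\,dV-\int_{\Om\setminus E}f\overline\phi\,dV-\int_\Om(u-f)\overline v\,dV.
\]
By \eqref{eq:mvp}, the left side has modulus $\approx|f(z)|$. On the right, the first term is $O(K_0|u|(z))$ by \eqref{eq:Phi}, and the last is at most $C_\eps\|u\|_2$. On $(\Om\cap B)\setminus E$ we have
\[
a\delta\le am+\tfrac\eps2a|\Phi|\le3\eps|\Phi|^2,\qquad\text{so}\qquad
|\phi|\le\Bigl(\frac{3\eps}{a\delta}\Bigr)^s|\Phi|^{2s-n-1}.
\]
By \eqref{eq:Phi}, the middle term is therefore $O(\eps^sK_s|f|(z))$. This proves \eqref{eq:claim}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

We regard $\F$ as defined on all of $L^p(\Om)$. Let
\[
Tv(\zeta)=\frac{n!}{\pi^n}\int_D\frac{v(z)}{(1-\pr{\zeta}{z})^{n+1}}\,dV(z),\qquad v\in L^q(D),\ \zeta\in\Om.
\]
Both $\F u$ and $Tv$ are holomorphic, by Lemma~\ref{le:geom}(a).

\subsection{Boundedness}
By Lemmas~\ref{le:kernel} and \ref{le:schur} and by \eqref{eq:tau}, the positive kernel $|1-\pr{\zeta}{z}|^{-n-1}$ defines a bounded operator $L^p(\Om)\to L^p(D)$. Hence $\F:L^p(\Om)\to A^p(D)$ and $T:L^q(D)\to A^q(\Om)$ are bounded, and Fubini's theorem gives
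\begin{equation}\label{eq:fubini}
\int_D(\F u)\,v\,dV=\int_\Om\overline u\,Tv\,dV.
\end{equation}

\subsection{Injectivity}
The second half of Lemma~\ref{le:repr}, with \eqref{eq:tau}, shows that $T$ maps $L^q(D)$ onto $A^q(\Om)$. So \eqref{eq:fubini} and Lemma~\ref{le:P} give, for $u\in L^p(\Om)$,
\begin{equation}\label{eq:null}
\F u=0\iff\int_\Om\overline u\,\psi\,dV=0\text{ for all }\psi\in A^q(\Om)\iff Pu=0.
\end{equation}
In particular, $\F$ is injective on $A^p(\Om)$.

\subsection{Surjectivity}
Given $g\in A^p(D)$, put $u=\frac{\pi^n}{n!}\overline{\kappa\,(g\circ\tau)}$. Then $\|u\|_p\lesssim\|g\|_p$, and $\F u=g$ by Lemma~\ref{le:repr}. By \eqref{eq:null}, $\F(u-Pu)=0$. Thus $f=Pu\in A^p(\Om)$ satisfies $\F f=g$ and $\|f\|_p\lesssim\|g\|_p$. This completes the proof. \qed

\section{Proof of Theorem~\ref{th:PW}}

Following \cite{Ch25}, we pass through the Borel transform. We compute its norm directly by Plancherel's theorem on half-planes, in the spirit of the planar work \cite{LY91,IY04}.

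Since $\Om$ is strongly convex, $H$ is $\mathcal C^2$ away from $0$, and its real Hessian at $z$ is positive semidefinite with kernel $\mathbb Rz$; see \cite[\S2.5]{Sc14}. So its complex Hessian is positive definite, and by homogeneity
\[
\omega\approx e^{-2H}|z|^{1/2}\,dV.
\]
Let $\mathcal E$ be the space of entire functions that are $O(e^H)$. It contains $\mathcal L(A^2(\Om))$. It also contains $A^2(\C^n,\omega)$, by the sub-mean value inequality on unit balls, because $H$ is Lipschitz.

The set $\Gamma_z=\{\lambda\in\C:\rea\lambda>H(\lambda z)\}$ is an open convex cone in the right half-plane. It is nonempty exactly when the compact convex set $\{1-\pr{\zeta}{z}:\zeta\in\overline\Om\}$ omits $0$, that is, when $z\in D$. For $F\in\mathcal E$ define
\[
\mathfrak BF(z)=\lambda^{n+1}\int_0^\infty F(t\lambda z)\,e^{-t\lambda}t^n\,dt,\qquad z\in D,\ \lambda\in\Gamma_z.
\]
The right side is holomorphic in $(\lambda,z)$ and invariant under positive scaling of $\lambda$, so it does not depend on $\lambda$. By Fubini's theorem, $\mathfrak B\mathcal L=\pi^n\F$.

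\begin{lemma}\label{le:borel}
$\|F\|_{L^2(\omega)}\approx\|\mathfrak BF\|_{L^2(D)}$ for $F\in\mathcal E$, infinite values being allowed.
\end{lemma}

\begin{proof}
For $|w|=1$ and $\rea\lambda>H(w)$ we have $\lambda^{-n-1}\mathfrak BF(w/\lambda)=\int_0^\infty F(tw)t^ne^{-t\lambda}dt$. Plancherel's theorem on vertical lines, together with $\int_0^\infty e^{-2tx}x^{-1/2}dx=\sqrt{\pi/(2t)}$, gives
\[
\int_{\rea\lambda>H(w)}\frac{|\mathfrak BF(w/\lambda)|^2\,dV(\lambda)}{|\lambda|^{2n+2}(\rea\lambda-H(w))^{1/2}}
=\sqrt2\,\pi^{3/2}\int_0^\infty|F(tw)|^2e^{-2H(tw)}t^{2n-1/2}\,dt.
\]
Integrate over the unit sphere. The right side becomes $\approx\|F\|^2_{L^2(\omega)}$. On the left, substitute $\lambda=e^{i\theta}/r$ and $z=re^{-i\theta}w$. The result is $\int_D|\mathfrak BF|^2W\,dV$, where
\[
W(z)=|z|^{1/2}\int_{\theta_1}^{\theta_2}\psi(\theta)^{-1/2}\,d\theta,\qquad\psi(\theta)=\cos\theta-H(e^{i\theta}z),
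\]
and $(\theta_1,\theta_2)$ is the interval of arguments of $\Gamma_z$. On this interval $0<\psi\le1$, and $\psi$ vanishes at its endpoints. With $v=e^{i\theta}z\neq0$, Euler's identity gives $-\psi''=\psi+\operatorname{Hess}H(v)(iv,iv)$. The last term is $\approx|z|$, so $|z|\lesssim-\psi''\lesssim1$. Therefore
\[
|z|\,(\theta-\theta_1)(\theta_2-\theta)\lesssim\psi(\theta)\lesssim(\theta-\theta_1)(\theta_2-\theta).
\]
Since $\int_{\theta_1}^{\theta_2}((\theta-\theta_1)(\theta_2-\theta))^{-1/2}d\theta=\pi$, we get $|z|^{1/2}\lesssim W(z)\lesssim1$. The vanishing of the lower bound at $0$ is harmless, because the spherical means of $|\mathfrak BF|^2$ about $0$ increase with the radius.
\end{proof}

Lemma~\ref{le:borel} and Theorem~\ref{th:main} give $\|\mathcal Lf\|_{L^2(\omega)}\approx\|\F f\|_2\approx\|f\|_2$ for $f\in A^2(\Om)$. If $F\in A^2(\C^n,\omega)$, then $\mathfrak BF\in A^2(D)$, so $\mathfrak BF=\pi^n\F f$ for some $f\in A^2(\Om)$. The lemma, applied to $F-\mathcal Lf$, shows that $F=\mathcal Lf$. \qed

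\section{Further remarks}

\begin{remark}
It is shown in \cite[\S7]{Ch25} that some real ellipsoids have non-convex dual complements. Theorems~\ref{th:main} and \ref{th:PW} apply to these domains.
\end{remark}

\begin{remark}
Apart from the smoothness of $bD$, convexity enters the proof of Theorem~\ref{th:main} only through Lemma~\ref{le:geom}(b). That inequality forces $\Om$ to be star-shaped, so we make no claim about arbitrary strongly $\C$-convex domains. The proof of \eqref{eq:claim}, however, works on every bounded $\mathcal C^2$-smooth strongly pseudoconvex domain.
\end{remark}

\begin{thebibliography}{99}
\bibitem{APS} M. Andersson, M. Passare and R. Sigurdsson, \emph{Complex Convexity and Analytic Functionals}, Progr. Math. 225, Birkh\"auser, 2004.
\bibitem{Ba16} D. E. Barrett, Holomorphic projection and duality for domains in complex projective space, \emph{Trans. Amer. Math. Soc.} 368 (2016), 827--850.
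\bibitem{CEM19} D. Chakrabarti, L. D. Edholm and J. D. McNeal, Duality and approximation of Bergman spaces, \emph{Adv. Math.} 341 (2019), 616--656.
\bibitem{Ch25} A. Chatterjee, Dual realizations of Bergman spaces on strongly convex domains, arXiv:2506.02913.
\bibitem{Fe74} C. Fefferman, The Bergman kernel and biholomorphic mappings of pseudoconvex domains, \emph{Invent. Math.} 26 (1974), 1--65.
\bibitem{FR74} F. Forelli and W. Rudin, Projections on spaces of holomorphic functions in balls, \emph{Indiana Univ. Math. J.} 24 (1974), 593--602.
\bibitem{Ho65} L. H\"ormander, $L^2$ estimates and existence theorems for the $\overline\partial$ operator, \emph{Acta Math.} 113 (1965), 89--152.
\bibitem{IY04} K. P. Isaev and R. S. Yulmukhametov, Laplace transforms of functionals on Bergman spaces, \emph{Izv. Math.} 68 (2004), 3--41.
\bibitem{LS12} L. Lanzani and E. M. Stein, The Bergman projection in $L^p$ for domains with minimal smoothness, \emph{Illinois J. Math.} 56 (2012), 127--154.
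\bibitem{LS13} L. Lanzani and E. M. Stein, Cauchy-type integrals in several complex variables, \emph{Bull. Math. Sci.} 3 (2013), 241--285.
\bibitem{Li02} N. Lindholm, A Paley--Wiener theorem for convex sets in $\C^n$, \emph{Bull. Sci. Math.} 126 (2002), 289--314.
\bibitem{LY91} V. I. Lutsenko and R. S. Yulmukhametov, A generalization of the Wiener--Paley theorem to functionals in Smirnov spaces, \emph{Trudy Mat. Inst. Steklov.} 200 (1991), 245--254.
\bibitem{NY95} V. V. Napalkov Jr.\ and R. S. Yulmukhametov, On the Cauchy transform of functionals on a Bergman space, \emph{Russian Acad. Sci. Sb. Math.} 82 (1995), 327--336.
\bibitem{Sc14} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge Univ. Press, 2014.
\end{thebibliography}
\end{document}
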